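\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{The exact range of the Leibniz rule and of the algebra property\\ for Besov spaces on connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected Lie group carrying a sublaplacian, with local dimension $d$. Among all $\alpha\in\R$ and all exponents in $(0,+\infty]$, we find exactly those for which the Besov spaces $B^{p,q}_\alpha(G)$ obey the Leibniz rule. The rule holds for $\alpha>d(1/p-1)_+$, holds in three explicit families of cases on the critical line, and fails otherwise. We also list all the spaces $B^{p,q}_\alpha(G)\cap L^\infty(G)$ that are algebras. Neither unimodularity nor polynomial growth is assumed.
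\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

Throughout, $a\lesssim b$ stands for $a\le Cb$, where $C$ may depend on the group and on the fixed parameters, but not on the functions, points or scales involved. We write $a\simeq b$ for a two-sided bound. Sums and integrals with an infinite exponent are read as suprema, and $s'$ is the conjugate exponent of $s\ge1$.

\subsection{Introduction}

On $\R^d$, the algebra property of $B^{p,q}_\alpha\cap L^\infty$ is a special case of the Leibniz rule
\begin{equation}\label{Leib}
\|fg\|_{B^{p,q}_\alpha}\lesssim \|f\|_{B^{p_1,q}_\alpha}\|g\|_{p_2}+\|f\|_{p_3}\|g\|_{B^{p_4,q}_\alpha},
\end{equation}
in which
\begin{equation}\label{Hold}
\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}.
\end{equation}
This rule is classical for $\alpha>0$ and exponents in $[1,+\infty]$. For exponents in $(0,+\infty]$, the algebra property is known when $\alpha$ exceeds
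$$\sigma_p:=d\Big(\frac1p-1\Big)_+$$
(see \cite[Chapter 4]{RS}), and so is a version of \eqref{Leib} with local Hardy spaces in place of Lebesgue spaces (see \cite{NT}).

On Lie groups, Sobolev algebras were studied in \cite{CRT}, and Besov algebras under polynomial growth in \cite{GS}. Feneuil \cite{Fe} proved \eqref{Leib} on every unimodular group, for $\alpha>0$ and exponents in $[1,+\infty]$. Bruno, Peloso and Vallarino \cite{BPV} removed unimodularity and allowed a drift. Their theory was extended to weighted subcoercive operators in \cite{BCP,C1}, still for $p,q\ge1$. Exponents below $1$ have been treated under a global doubling condition. Bui \cite{Bui} obtained Leibniz rules on nilpotent groups, and Calzi (\cite{C2}, \cite[Theorem 4.1]{C3}) showed that $B^{p,q}_\alpha\cap L^\infty$ is an algebra for $0<p,q\le+\infty$ and $\alpha>\sigma_p$ when $G$ has polynomial growth.

Two questions are left by these works. Is polynomial growth needed when $\min\{p,q\}<1$? What happens when $\alpha\le\sigma_p$? We answer both for sublaplacians, by giving necessary and sufficient conditions for \eqref{Leib} and for the algebra property on an arbitrary connected Lie group. The Lebesgue quasi-norms are kept in \eqref{Leib} even when $p_2$ or $p_3$ is smaller than $1$. We have not found the classification on the line $\alpha=\sigma_p$ in the literature, even for $\R^d$.

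Our main tool is a pointwise form of \eqref{Leib} (Proposition \ref{pointwise}), which replaces the paraproducts and the complex interpolation of \cite{Fe}. Several other ingredients are adapted from known arguments. Section \ref{S2} uses Peetre maximal functions with exponential weights, as in \cite{Ry}, and the absorption argument of \cite{ST}. Section \ref{S3} is in the spirit of \cite{FJ}. For $\alpha=0$ we use Stein's square function argument \cite{St} and a carr\'e du champ identity, as in \cite{BF}; a Euclidean relative of that case is the $BMO$ estimate of \cite{KT}. One counterexample relies on the bounded Riesz products of Salem and Zygmund.

\subsection{Lie group structure}

Let $G$ be a connected Lie group of positive dimension, with identity $e$ and left Haar measure $dx$. We fix a continuous character $\kappa:G\to(0,+\infty)$ and set $d\mu=\kappa\,dx$. This covers both the left and the right Haar measures. The notation $\|\cdot\|_p$ refers to $L^p=L^p(G,\mu)$.

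Let $X_1,\dots,X_\ell$ be linearly independent left-invariant vector fields satisfying the H\"ormander condition. We put $\nabla=(X_1,\dots,X_\ell)$, and $X_I=X_{i_1}\cdots X_{i_n}$ for a word $I$ of length $|I|=n$. The sublaplacian is
$$\Delta=\nabla^*\nabla=-\sum_{i}(X_i^2+c_iX_i),$$
where the adjoint is taken in $L^2(\mu)$ and the $c_i$ are constants. The setting of \cite{Fe} is that of a unimodular group with $\kappa=1$.

Let $\rho$ be the Carnot--Carath\'eodory distance, $|x|=\rho(e,x)$, and let $V(r)$ be the left Haar measure of a ball $B(x,r)$. There are $d\ge1$ and $D>0$ such that
\begin{equation}\label{vol}
V(r)\simeq r^d\quad(r\le1),\qquad V(r)\lesssim e^{Dr},\qquad \kappa(x)\le e^{D\rho(x,y)}\kappa(y).
\end{equation}
The semigroup $H_t=e^{-t\Delta}$ is a symmetric diffusion semigroup with $H_t1=1$. Its kernel $h_t(x,y)$ with respect to $\mu$ is smooth and symmetric. For $0<t\le1$, with $X_I$ acting in either one of the variables,
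\begin{equation}\label{heat}
|X_Ih_t(x,y)|\lesssim \frac{e^{-c_I\rho(x,y)^2/t}}{\kappa(y)\,t^{(d+|I|)/2}},\qquad
h_t(x,y)\gtrsim \frac{e^{-C\rho(x,y)^2/t}}{\kappa(y)\,t^{d/2}}.
\end{equation}
For these facts see \cite[Section 2 and Lemma 3.1]{BPV}, and \cite{VSCC} when $G$ is compact. From now on, $\sigma_p$ is defined with the local dimension $d$ of \eqref{vol}.

\subsection{Definition of Besov spaces}

As in \cite{Fe,BPV}, $\cS$ is the space of smooth functions $\varphi$ such that $e^{c|\cdot|}X_I\varphi$ is bounded for all $c$ and $I$, and $\cS'$ is its dual. We call $\cE$ the space of functions $f$ such that $e^{-c|\cdot|}f\in L^1$ for some $c$. It contains $L^s$ for all $s\geq1$, and it embeds in $\cS'$ through $\mu$. For $f\in\cS'$, the function $H_tf(x)=\langle f,h_t(x,\cdot)\rangle$ is smooth. It grows at most exponentially, together with its derivatives, locally uniformly in $t>0$.

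\begin{defi}
Let $\alpha\in\R$, $p,q\in(0,+\infty]$, and let $m>\alpha/2$ be a positive integer. A distribution $f\in\cS'$ belongs to $B^{p,q}_\alpha$ if
$$\|f\|_{B^{p,q}_\alpha}:=\|H_{1/2}f\|_p+\Lambda^{p,q}_\alpha f<+\infty,\qquad
\Lambda^{p,q}_\alpha f:=\Big(\int_0^1\big(t^{-\alpha/2}\|(t\Delta)^mH_tf\|_p\big)^q\frac{dt}t\Big)^{1/q}.$$
\end{defi}

\begin{rmq}
This is the formula of \cite{Fe,BPV}, used for all parameters. We show in Section \ref{S3} that the choice of $m$ does not matter. By Fatou's lemma, the quasi-norm is lower semicontinuous along sequences that converge weakly in $\cS'$; we call this the Fatou property.
\end{rmq}

\subsection{Statement of the results}

\begin{theo}\label{main}
Let $G$ be a connected Lie group, $\alpha\in\R$, and let $p,p_1,p_2,p_3,p_4,q\in(0,+\infty]$ satisfy \eqref{Hold}. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item The estimate \eqref{Leib} holds for all $f,g\in C_c^\infty(G)$.
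\item For all $f,g\in\cE$ with $f\in B^{p_1,q}_\alpha\cap L^{p_3}$ and $g\in B^{p_4,q}_\alpha\cap L^{p_2}$, the product $fg$ lies in $\cE$ and \eqref{Leib} holds.
\item One of the following conditions is satisfied:
\begin{enumerate}[(a)]
\item $\alpha>\sigma_p$;
\item $\alpha=0$, $q=2$ and $1<p\le2\le\max\{p_1,p_4\}$;
\item $p<1$, $\alpha=\sigma_p$, $q=+\infty$ and $p_1=p_3$;
\item $p<1$, $\alpha=\sigma_p$, $q=+\infty$ and $p_1=p_4=+\infty$.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{rmq}
The requirement $f,g\in\cE$ only serves to regard $f$ and $g$ both as functions and as distributions. In case (a) the Besov spaces involved are contained in $\cE$, by the proof of \eqref{tail} below.
\end{rmq}

\begin{theo}\label{algebra}
Let $G$ be a connected Lie group, $\alpha\in\R$ and $p,q\in(0,+\infty]$. Then $B^{p,q}_\alpha\cap L^\infty$ is closed under pointwise products if and only if one of the following holds:
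\begin{enumerate}[(1)]
\item $\alpha>\sigma_p$;
\item $\alpha=0$ and $p=q=2$;
\item $G$ is compact or $p=+\infty$, and in addition either $\alpha<0$, or $\alpha=0$ and $q\ge\max\{p,2\}$.
\end{enumerate}
The space is $L^2\cap L^\infty$ in case (2), and $L^\infty$ in case (3).
\end{theo}

In Theorem \ref{main}, (ii)$\Rightarrow$(i) is obvious. We prove (iii)$\Rightarrow$(ii) in Section \ref{S4} and (i)$\Rightarrow$(iii) in Section \ref{S5}. Theorem \ref{algebra} is proved in Section \ref{S6}.

\section{Local estimates of the heat semigroup}\label{S2}

\subsection{Preliminaries}

Fix $s_0\in(0,1)$ smaller than all the exponents under consideration, and fix $A>2D/s_0$. For an integer $k\ge0$, $x\in G$ and $s\ge s_0$, put
$$t_k=4^{-k},\qquad w_{x,k}(y)=e^{-A2^k\rho(x,y)},$$
$$M^s_kf(x)=\|w_{x,k}f\|_{L^s(2^{kd}dy)},\qquad E_kf(x)=2^{kd}\int_Gw_{x,k}^3|f|\,dy .$$
By \eqref{vol}, $V(n2^{-k})\lesssim 2^{-kd}n^de^{Dn}$ for $n\ge1$. Summing over annuli gives
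\begin{equation}\label{weight}
2^{kd}\int_G w_{x,k}(y)^{s_0}e^{D\rho(x,y)}dy\lesssim1 .
\end{equation}
In particular, by H\"older's inequality,
\begin{equation}\label{locH}
E_k(fg)\lesssim M^a_kf\cdot M^b_kg\qquad\text{if } 1/a+1/b\le1 .
\end{equation}

We say that an operator $T$ is \emph{Gaussian at time $t$} if
$$|Tf(y)|\lesssim t^{-d/2}\int_Ge^{-c\rho(y,z)^2/t}|f(z)|\,dz.$$
By \eqref{heat}, this is the case for $t^{|I|/2}X_IH_t$ and for its adjoint when $t\le1$. We say that a function $U\ge0$ is \emph{$j$-regular} if $U(y)\lesssim U(z)$ whenever $\rho(y,z)\le2^{-j}$. The function $M_j^\infty f$ is $j$-regular. A product of two $j$-regular functions is $j$-regular, and a $j$-regular function is $j'$-regular for $j'\ge j$.

\begin{lem}\label{loc}
Let $s_0\le s\le r\le+\infty$.
\begin{enumerate}[(i)]
\item $\|M^s_kf\|_r\lesssim\|f\|_r$ and $M^s_kf(x)\lesssim(2^{kd}/\kappa(x))^{1/r}\|f\|_r$.
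\item If $s\ge1$ and $T$ is Gaussian at time $t\le t_k$, then $M^r_k(Tf)\lesssim(t_k/t)^{\frac d2(\frac1s-\frac1r)}M^s_kf$.
\item If $U$ is $j$-regular and $j\ge k$, then
$$M^r_kU\lesssim2^{(j-k)d(\frac1s-\frac1r)}M^s_kU,\qquad \|M^1_kU\|_s\lesssim2^{(j-k)\sigma_s}\|U\|_s.$$
\item If $U$ is $j$-regular, $|f|\le U$ and $T$ is Gaussian at time $t\le t_j$, then $|Tf|\lesssim U$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $s<+\infty$. By \eqref{weight}, the map $|f|^s\mapsto(M_k^sf)^s$ is bounded on $L^1(\mu)$ and on $L^\infty$, hence on $L^{r/s}(\mu)$. For $r<+\infty$, Jensen's inequality gives $M^s_kf(x)^r\lesssim2^{kd}\int w_{x,k}^s|f|^rdy$, and $w_{x,k}(y)^s\le\kappa(y)/\kappa(x)$.

(ii) One has $w_{x,k}(y)\le e^{A2^k\rho(y,z)}w_{x,k}(z)$, and the Gaussian absorbs the exponential factor. The resulting kernel is bounded by $Ct^{-d/2}$ and has bounded integrals in each variable. Young's inequality applies.

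(iii) The function $w_{x,k}U$ is $j$-regular, so its value at $y$ is dominated by its $L^s$ mean on $B(y,2^{-j})$. This is the first bound for $r=+\infty$, and H\"older's inequality gives the other values of $r$. The second bound is (i) if $s\ge1$. If $s<1$, it follows from the first bound with $r=1$ and from (i).

(iv) Chaining along a path gives $U(z)\lesssim e^{C2^j\rho(y,z)}U(y)$, and the Gaussian absorbs this factor.
\end{proof}

\subsection{Maximal estimates for the semigroup}

For an integer $l\ge1$ and $0<\tau\le1$, let $\Phi^l_\tau=\sum_{i<l}\frac1{i!}(\tau\Delta)^iH_\tau$. We use the Calder\'on formula (\cite[Lemma 3.1]{Fe}, \cite[Section 4]{BPV}): for $u\in\cS'$,
\begin{equation}\label{Cald}
u=\Phi^l_\tau u+\frac1{(l-1)!}\int_0^\tau(t\Delta)^lH_tu\,\frac{dt}t\qquad\text{in }\cS'.
\end{equation}

\begin{prop}\label{max}
Let $p,q\ge s_0$ and $j\ge0$.
\begin{enumerate}[(i)]
\item For $v\in\cS'$,
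$$\|M_j^\infty(H_{t_j/2}v)\|_p\lesssim\Big(\int_{t_j/4}^{t_j/2}\|H_tv\|_p^q\frac{dt}t\Big)^{1/q}.$$
\item If $u$ is smooth, all its derivatives grow at most exponentially, and $|I|<2l$, then
$$2^{-j|I|}\|M^\infty_j(X_Iu)\|_p\lesssim\|u\|_p+\|M_j^\infty((t_j\Delta)^lu)\|_p .$$
\end{enumerate}
\end{prop}

\begin{proof}
We assume that the right-hand sides are finite. Put $s=s_0$, fix $x$, and write $[f]_r=M_j^rf(x)$. Note that $[f]_1\le[f]_\infty^{1-s}[f]_s^s$.

(i) Let $\theta(t)=t/t_j-1/4$, $\gamma=(1+d/2)/s$ and
$$S(x)=\sup_{t_j/4<t\le t_j/2}\theta(t)^\gamma[H_tv]_\infty .$$
If $\theta(t)/3\le\theta(\tau)\le2\theta(t)/3$, Lemma \ref{loc}(ii) applied to $H_{t-\tau}$ gives
$$[H_tv]_\infty\lesssim\theta(t)^{-d/2}[H_\tau v]_1\lesssim\theta(t)^{-d/2-\gamma(1-s)}S(x)^{1-s}[H_\tau v]_s^s .$$
These $\tau$ form a set of $d\tau/\tau$-measure comparable to $\theta(t)$, and $1+d/2+\gamma(1-s)=\gamma$. Averaging in $\tau$, we obtain
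\begin{equation}\label{Sx}
S(x)^s\lesssim\int_{t_j/4}^{t_j/2}M_j^s(H_\tau v)(x)^s\,\frac{d\tau}\tau,
\end{equation}
provided that $S(x)<+\infty$.

To check finiteness, first replace $A$ by a larger constant, depending on $v$, which dominates the growth rate of $H_tv$. Then \eqref{Sx} holds with a constant depending on $v$. By Lemma \ref{loc}(i),
$$\theta(t)^\gamma|H_tv(x)|\le C_{v,j}\,\kappa(x)^{-1/p}\le C_{v,j}\,e^{D|x|/s}\qquad\text{for all }x .$$
Hence $S$ is finite for the original $A$, and \eqref{Sx} holds with a uniform constant. Take the $L^{p/s}$ norm in \eqref{Sx}, and use Minkowski's inequality, Lemma \ref{loc}(i) and H\"older's inequality in $\tau$.

(ii) Formula \eqref{Cald} with $\tau=t_j$ and Lemma \ref{loc}(ii) give
$$2^{-j|I|}[X_Iu]_\infty\lesssim[u]_1+[(t_j\Delta)^lu]_\infty,$$
since $t^{l-|I|/2}$ is integrable for $dt/t$ at $0$. If $[u]_\infty<+\infty$, the case $|I|=0$ and absorption yield $[u]_\infty\lesssim[u]_s+[(t_j\Delta)^lu]_\infty$. The same bound for $2^{-j|I|}[X_Iu]_\infty$ follows. Finiteness is obtained as in (i): a first application with a larger $A$ gives $|u|\le C_{u,j}\kappa^{-1/p}$, because a $j$-regular function in $L^p$ obeys such a bound. We conclude with Lemma \ref{loc}(i).
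\end{proof}

\section{Littlewood-Paley decomposition}\label{S3}

In this section $\alpha\in\R$ and $p,q\in(0,+\infty]$. Given $m$, an \emph{operator of level $k$} is one of the operators $Q=(t\Delta)^mH_t$ with $t_{k+1}\le t\le t_k$, or also $Q=H_{1/2}$ if $k=0$. Thus
\begin{equation}\label{level}
\|f\|_{B^{p,q}_\alpha}\lesssim\Big\|\Big(2^{k\alpha}\sup_{Q\text{ of level }k}\|Qf\|_p\Big)_{k\ge0}\Big\|_{\ell^q}.
\end{equation}

\begin{prop}\label{ana}
Let $f\in B^{p,q}_\alpha$ and let $L\ge1$ be an integer. Put $P_j=\Phi_{t_j}^{m+L}$, $f_0=\tilde f_0=P_0f$, and $f_j=(P_j-P_{j-1})f$ for $j\geq 1$. There are smooth functions $\tilde f_j$ and $j$-regular functions $f_j^*$ such that
\begin{equation}\label{dec}
f=\sum_{j\ge0}f_j\ \text{ in }\cS',\qquad f_j=(t_j\Delta)^L\tilde f_j\ \ (j\ge1),\qquad |X_If_j|+|X_I\tilde f_j|\le C_I2^{j|I|}f_j^*,
\end{equation}
and $\|(2^{j\alpha}\|f_j^*\|_p)_j\|_{\ell^q}\lesssim\|f\|_{B^{p,q}_\alpha}$. Moreover $M^\infty_nf_j^*= f_j^*$ for $n\ge j$.
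\end{prop}

\begin{proof}
Let $b_0=H_{1/2}f$, $b_j=(t_j\Delta)^mH_{t_j/2}f$ for $j\ge1$, and $f^*_j=M^\infty_jb_j$. By \eqref{Cald}, the two identities in \eqref{dec} hold with
$$\tilde f_j=\frac1{(m+L-1)!}\int_{t_j}^{4t_j}(t/t_j)^{m+L}H_{t-t_j/2}\,b_j\,\frac{dt}t .$$
Also $f_0=\sum_{i<m+L}\frac{1}{i!}\Delta^iH_{1/2}b_0$. The derivative bounds follow from Lemma \ref{loc}(iv). Proposition \ref{max}(i) with $v=\Delta^mf$ controls the terms $j\ge1$ of the $\ell^q$ norm, and gives $\|M^\infty_0(\Delta^mb_0)\|_p\lesssim\Lambda^{p,q}_\alpha f$. Proposition \ref{max}(ii) then controls $\|f_0^*\|_p$. The last assertion comes from the triangle inequality for $\rho$.
\end{proof}

\begin{rmq}\label{conv}
The $P_j$ are uniformly bounded on $L^1(e^{-c|x|}dx)$ and tend to the identity on $C_c^\infty(G)$. So, if in addition $f\in\cE$, then $P_jf\to f$ in this space for large $c$. Consequently $|f|\lesssim\sum_jf_j^*$ and $|f-P_nf|\lesssim\sum_{j>n}f_j^*$ almost everywhere.
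\end{rmq}

\begin{prop}\label{syn}
Let $L\ge0$ be an integer with $2L+\alpha>\sigma_p$. If $f$ has any decomposition \eqref{dec} with $j$-regular functions $f_j^*$, then, for every admissible $m$,
$$\|f\|_{B^{p,q}_\alpha}\lesssim\|(2^{j\alpha}\|f_j^*\|_p)_j\|_{\ell^q}.$$
In particular, different values of $m$ define the same space, with equivalent quasi-norms.
\end{prop}

\begin{proof}
Let $Q$ be of level $k$. If $j\le k$, we let $\Delta^m$ act on $f_j$ and get $|Qf_j|\lesssim4^{(j-k)m}f_j^*$ from Lemma \ref{loc}(iv). If $j>k$, we let $\Delta^L$ act on the kernel of $Q$ and get $|Qf_j|\lesssim4^{(k-j)L}M^1_kf_j^*$. By Lemma \ref{loc}(iii),
$$2^{k\alpha}\|Qf_j\|_p\lesssim2^{-\eps|j-k|}\,2^{j\alpha}\|f_j^*\|_p,\qquad \eps=\min\{2m-\alpha,\,2L+\alpha-\sigma_p\}>0 .$$
Sum in $j$, using the subadditivity of $\|\cdot\|_p^{\min\{p,1\}}$, and apply \eqref{level}.
\end{proof}

\section{The Leibniz rule - Sufficiency in Theorem \ref{main}}\label{S4}

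Let $f,g$ be as in Theorem \ref{main}(ii). We apply Proposition \ref{ana}, with $L=1$, to $f\in B^{p_1,q}_\alpha$ and to $g\in B^{p_4,q}_\alpha$. Note that \eqref{Leib} is unchanged by the symmetry $(f,p_1,p_3)\leftrightarrow(g,p_4,p_2)$.

\subsection{A pointwise estimate - Cases (a) and (d)}

Choose $\beta\in(\sigma_p,\alpha)$ in case (a), and $\beta=\alpha$ in case (d). Choose $\beta'\in(\alpha,2m)$. Put $\omega_n=2^{n\beta}$ for $n\ge0$ and $\omega_n=2^{n\beta'}$ for $n<0$. For fixed $x\in G$ and $k\ge0$, write $[\,\cdot\,]_s=M^s_k(\cdot)(x)$ and
$$F_0=[f]_{p_3},\qquad F_1=\sup_{j\ge0}\omega_{j-k}[f_j^*]_{p_1},\qquad G_0=[g]_{p_2},\qquad G_1=\sup_{j\ge0}\omega_{j-k}[g_j^*]_{p_4}.$$
These numbers are finite by Lemma \ref{loc}(i).

\begin{prop}\label{pointwise}
Assume (a) or (d). Then $fg\in\cE$. If $Q=(t\Delta)^{2m}H_t$ with $t_{k+1}\le t\le t_k$, or if $k=0$ and $Q=H_{1/2}$, then
$$|Q(fg)(x)|\lesssim F_1G_0+F_0G_1 .$$
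\end{prop}

\begin{proof}
We may assume $F_0G_0>0$, since otherwise $fg=0$. We write $E(\cdot)=E_k(\cdot)(x)$. Steps 1 and 2 are stated for $f$ and have symmetric versions for $g$.
\begin{enumerate}
\item \textbf{High frequencies.}
Let $n\ge k$, and let $r\ge r_1:=\max\{p_1,1\}$ satisfy $d(1/p_1-1/r)<\beta$. The value $r=r_1$ is always allowed. By Lemma \ref{loc}(iii),
\begin{equation}\label{tail}
[f-P_nf]_r\lesssim\sum_{j>n}2^{(j-k)d(\frac1{p_1}-\frac1r)}[f_j^*]_{p_1}\lesssim2^{(n-k)(\frac d{p_1}-\frac dr-\beta)}F_1 .
\end{equation}

\item \textbf{Low frequencies.}
We claim that, for $n\ge k$,
\begin{equation}\label{low}
[P_nf]_\infty\lesssim2^{(n-k)d/p_3}F_0+2^{(n-k)(d/p_1-\beta)}F_1 .
\end{equation}
If $p_3\ge1$, this follows from Lemma \ref{loc}(ii). Let $p_3<1$ and $u=P_nf$. Distinguishing whether $|f|\ge2|u|$ or not, we see that
$$|f|\le2|f-u|+2|f|^{p_3}|u|^{1-p_3}.$$
Since $P_n$ is Gaussian at time $t_n$, Lemma \ref{loc}(ii) gives
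$$[u]_\infty\lesssim2^{(n-k)d/r_1}[f-u]_{r_1}+2^{(n-k)d}F_0^{p_3}[u]_\infty^{1-p_3}.$$
Here $[u]_\infty\lesssim\sum_{j\le n}[f_j^*]_\infty<+\infty$, so \eqref{low} follows from \eqref{tail} by absorption.

Applying $X_IP_k$ to $f=P_kf+(f-P_kf)$, we deduce
\begin{equation}\label{der0}
2^{-ka}[X_IP_kf]_\infty\lesssim F_0+F_1\qquad\text{if }a\ge|I| .
\end{equation}
For large $a$ the term $F_0$ can be dropped. Indeed $f^*_j$ is $k$-regular for $j\le k$, and $\beta'<2m$, so
\begin{equation}\label{der1}
2^{-ka}[X_IP_kf]_\infty\lesssim\sum_{j\le k}2^{(j-k)a}[f_j^*]_{p_1}\lesssim F_1\qquad\text{if }a\ge\max\{|I|,2m\}.
\end{equation}

\item \textbf{Integrability of the product.}
By symmetry we may assume that $p_3\ge1$, or that $p_2,p_3<1$. We claim that
\begin{align}
E(fg)&\lesssim F_0G_0+F_1G_0+F_0G_1,\label{rough}\\
E\big(f(g-P_kg)\big)&\lesssim F_0G_1\qquad\text{if }F_1\le F_0.\label{fine}
\end{align}

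Suppose $p_3\ge1$, so that we are in case (a). For $r=\max\{p_4,p_3'\}$ one has $d(1/p_4-1/r)=\sigma_p<\beta$. Then \eqref{locH} and \eqref{tail} give \eqref{fine}, with no condition on $F_1$. Since $E(fP_kg)\lesssim F_0(G_0+G_1)$ by \eqref{low}, we also get \eqref{rough}.

Suppose $p_2,p_3<1$. Then $\beta\ge\sigma_p>\max\{d/p_1,d/p_4\}$, so \eqref{tail} holds with $r=+\infty$ for both $f$ and $g$. By \eqref{Hold},
$$\gamma:=\beta+\frac d{p_3}-\frac d{p_1}=\beta+\frac d{p_2}-\frac d{p_4}\ \ge\ \frac d{p_2}+\frac d{p_3}-d>0 .$$
For every $\lambda=2^{n-k}\ge1$, \eqref{tail} and \eqref{low} give
$$[f]_\infty\lesssim\lambda^{d/p_3}(F_0+\lambda^{-\gamma}F_1),\qquad [g]_\infty\lesssim\lambda^{d/p_2}(G_0+\lambda^{-\gamma}G_1).$$
The choice $\lambda=1$ and the bound $[g-P_kg]_\infty\lesssim G_1$ prove \eqref{fine}. The choice $\lambda^\gamma\simeq1+F_1/F_0+G_1/G_0$ gives
$$E(fg)\lesssim F_0^{p_3}[f]_\infty^{1-p_3}[g]_\infty\lesssim\lambda^{d/p_3-d+d/p_2}F_0G_0\le\lambda^\gamma F_0G_0,$$
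which is \eqref{rough}. In both situations, \eqref{rough} shows that $fg\in\cE$.

\item \textbf{Removal of the term $F_0G_0$.}
By \eqref{heat}, $|Qh(x)|\lesssim E(h)$ for $h\in\cE$. If $F_1>F_0$ or $G_1>G_0$, then \eqref{rough} is already the desired bound. Assume $F_1\le F_0$ and $G_1\le G_0$. With $u=P_kf$ and $v=P_kg$, write
$$fg=f(g-v)+(f-u)v+uv .$$
The first term is covered by \eqref{fine}. For the second one, $E((f-u)v)\lesssim[f-u]_{r_1}[v]_\infty\lesssim F_1G_0$. If $Q=(t\Delta)^{2m}H_t$, the product rule gives
$$|Q(uv)(x)|\lesssim2^{-4mk}\sum_{|I|+|J|\le4m}[X_Iu]_\infty[X_Jv]_\infty .$$
In each term, split $4m=a+b$ with $a\ge|I|$ and $b\ge|J|$. One of $a,b$ is at least $2m$. Apply \eqref{der1} to the corresponding factor and \eqref{der0} to the other one. The result is $\lesssim F_1G_0+F_0G_1$. Finally, if $k=0$ and $Q=H_{1/2}$, then $u=f_0$ and $E(uv)\lesssim[f_0^*]_{p_1}[v]_\infty\lesssim F_1G_0$.\qedhere
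\end{enumerate}
\end{proof}

We now regard $F_0,F_1,G_0,G_1$ as functions of $x$. Lemma \ref{loc}(i) gives $\|F_0\|_{p_3}\lesssim\|f\|_{p_3}$ and
$$2^{k\alpha}\|F_1\|_{p_1}\lesssim\big\|\big(2^{-\eps|j-k|}2^{j\alpha}\|f_j^*\|_{p_1}\big)_j\big\|_{\ell^{p_1}},\qquad\eps=\min\{\alpha-\beta,\beta'-\alpha\}.$$
The $\ell^q$ norm in $k$ of the right-hand side is $\lesssim\|f\|_{B^{p_1,q}_\alpha}$. In case (a) this is because $\eps>0$, and in case (d) because $p_1=q=+\infty$. The same holds for $g$. Proposition \ref{pointwise}, H\"older's inequality and \eqref{level}, with $2m$ in place of $m$, prove \eqref{Leib} in cases (a) and (d).

\subsection{Choice of a base scale - Case (c)}

Here $p_1=p_3$, $p_2=p_4$, $q=+\infty$ and $\alpha=d(1/p_1+1/p_2-1)>0$. We normalize $\|f\|_{p_1}=\|g\|_{p_2}=1$.

\begin{enumerate}
\item \textbf{Convergence of $P_jf\,P_jg$.}
By symmetry, assume $p_1\le p_2$. If $p_1<1$, then $\alpha>d/p_2$, and we take $(a,b)=(1,+\infty)$. If $p_1\ge1$, then $p_1<p_2'$, and we take $a\in(p_1,p_2')$ and $b=a'$; both $d(1/p_1-1/a)$ and $d(1/p_2-1/b)$ then lie in $(0,\alpha)$. By Lemma \ref{loc}(iii), or by Remark \ref{conv} for $a=1$, we have $P_jf\to f$ in $L^a$ and $P_jg\to g$ in $L^b$ after multiplication by a weight $e^{-c|\cdot|}$. Hence $fg\in\cE$, and $P_jf\,P_jg\to fg$ in $\cS'$.

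\item \textbf{The base scale.}
By Remark \ref{conv}, $1\lesssim\|f\|_{B^{p_1,\infty}_\alpha}$. So there is an integer $n\ge0$ with
$$2^{n\alpha}\simeq\|f\|_{B^{p_1,\infty}_\alpha}+\|g\|_{B^{p_2,\infty}_\alpha},$$
and we must show that $\|fg\|_{B^{p,\infty}_\alpha}\lesssim2^{n\alpha}$. We have $\|f_i^*\|_{p_1}\lesssim2^{(n-i)\alpha}$ for all $i$. Remark \ref{conv} gives $\|P_nf\|_{p_1}\lesssim1$. Moreover
$$\big\|M^\infty_n\big((t_n\Delta)^{m+1}P_nf\big)\big\|_{p_1}\lesssim\Big\|\sum_{i\le n}4^{(i-n)(m+1)}f_i^*\Big\|_{p_1}\lesssim1 .$$
We redefine $f_n:=P_nf$ and $f_n^*:=\sum_{|I|\le2m}2^{-n|I|}M^\infty_n(X_IP_nf)$. By Proposition \ref{max}(ii),
$$f=\sum_{i\ge n}f_i,\qquad|X_If_i|\lesssim2^{i|I|}f_i^*\quad(|I|\le2m),\qquad\|f_i^*\|_{p_1}\lesssim2^{(n-i)\alpha}.$$
We do the same for $g$.

\item \textbf{Estimate of $Q(f_ig_j)$.}
Let $Q$ be of level $k$, let $i\ge j\ge n$, and put $l=\max\{j,k\}$. The function $U=f_i^*g_j^*$ is $i$-regular, and $\|U\|_p\lesssim2^{(2n-i-j)\alpha}$.

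If $i\le k$, the product rule and Lemma \ref{loc}(iv) give $|Q(f_ig_j)|\lesssim4^{(i-k)m}U$. If $i>k$, we claim that $|Q(f_ig_j)|\lesssim4^{l-i}M^1_kU$. This is clear for $i=l$. For $i>l$ we have $f_i=t_i\Delta\tilde f_i$. Denoting by $Q(x,y)$ the kernel of $Q$, we get
$$Q(f_ig_j)(x)=t_i\int_G\tilde f_i\,\Delta\big(g_j\,Q(x,\cdot)\big)\,d\mu,$$
and the two derivatives cost at most a factor $C4^l$. This proves the claim.

By Lemma \ref{loc}(iii) and $\alpha=\sigma_p$, we obtain in all cases
$$2^{k\alpha}\|Q(f_ig_j)\|_p\lesssim2^{n\alpha}\,2^{(n-j)\alpha}\,2^{-\eps|i-l|},\qquad\eps=\min\{2m-\alpha,2\}.$$
Sum the $p$-th powers, first in $i$ and then in $j$. The terms with $j>i$ are symmetric. By Step 1, $2^{k\alpha}\|Q(fg)\|_p\lesssim2^{n\alpha}$, as required.
\end{enumerate}

\subsection{Square functions - Case (b)}

Here all the exponents exceed $1$, and we take $m=1$. Let $\cG g=\big(\int_0^1|\nabla H_tg|^2dt\big)^{1/2}$. Recall Stein's maximal theorem \cite[p.~73]{St}: $\|\sup_{t>0}|H_tg|\,\|_s\lesssim\|g\|_s$ for $1<s\le+\infty$.

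\begin{lem}\label{square}
\begin{enumerate}[(i)]
\item For $1<s\le2$, $\|\cG g\|_s+\|g\|_{B^{s,2}_0}\lesssim\|g\|_s$.
\item For $1\le s\le+\infty$, $\big(\int_0^1\|\nabla H_tf\|_s^2dt\big)^{1/2}\lesssim\|f\|_{B^{s,2}_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We recall Stein's argument. It suffices to bound $\cG g$ for $0\le g\in C_c^\infty(G)$, $g\neq0$. Let $v_t=H_tg$ and $W=\int_0^1v_t^{s-2}|\nabla v_t|^2dt$. Differentiating $\int((v_t+\eps)^s-\eps^s)d\mu$ in $t$ and letting $\eps\to0$, one finds $s(s-1)\|W\|_1\le\|g\|_s^s$. Since $(\cG g)^2\le(\sup_tv_t)^{2-s}W$, H\"older's inequality and the maximal theorem give $\|\cG g\|_s\lesssim\|g\|_s$. Next, for any $g\in L^s$, $\|t\Delta H_tg\|_s\lesssim\sqrt t\,\|\nabla H_{t/2}g\|_s$. As $s\le2$, Minkowski's inequality gives $\Lambda^{s,2}_0g\lesssim\|\cG g\|_s$.

(ii) From $H_tf=H_1f+\int_t^1\Delta H_\tau f\,d\tau$ we get
$$\sqrt t\,\|\nabla H_tf\|_s\lesssim\sqrt t\,\|H_{1/2}f\|_s+\int_t^1(t/\tau)^{1/2}\|\tau\Delta H_{\tau/2}f\|_s\frac{d\tau}\tau,$$
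and Schur's test in $L^2(dt/t)$ applies.
\end{proof}

By symmetry, assume $p_1\ge2$. Formula \eqref{Cald} with $l=2$ gives, for $\varphi\in C_c^\infty(G)$,
\begin{equation}\label{dual}
|\langle f,\varphi\rangle|\lesssim\|f\|_{B^{p_1,2}_0}\big(\|\varphi\|_{p_1'}+\Lambda_0^{p_1',2}\varphi\big).
\end{equation}
If $p_1<+\infty$, then \eqref{dual} and Lemma \ref{square}(i) imply $\|f\|_{p_1}\lesssim\|f\|_{B^{p_1,2}_0}$. Hence
$$\|fg\|_{B^{p,2}_0}\lesssim\|fg\|_p\lesssim\|f\|_{B^{p_1,2}_0}\|g\|_{p_2}.$$

Let now $p_1=+\infty$, so that $p_2=p$. If $\varphi$ is supported in a ball $B$ of radius $1$, H\"older's inequality on the doubled ball and \eqref{heat} outside it give
$$\|t\Delta H_t\varphi\|_1\lesssim\mu(B)^{1/p'}\|t\Delta H_t\varphi\|_p+e^{-c/t}\|\varphi\|_1 .$$
By \eqref{dual} and Lemma \ref{square}(i), $\|f\|_{L^{p'}(B)}\lesssim\mu(B)^{1/p'}\|f\|_{B^{\infty,2}_0}$. So $e^{-c|\cdot|}f\in L^{p'}$ for some $c$, and $fg\in\cE$. Put $u_t=H_tf$ and $v_t=H_tg$. As $p,p'<+\infty$, it also follows that $H_\eps(u_\eps v_\eps)\to fg$ in $\cS'$ when $\eps\to0$. By the Fatou property, it suffices to bound $H_\eps(u_\eps v_\eps)$ uniformly in $\eps$.

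We differentiate $H_t(u_tv_t)$ and use $\Delta(uv)=u\Delta v+v\Delta u-2\nabla u\cdot\nabla v$. This gives
\begin{align*}
H_\eps(u_\eps v_\eps)&=H_1(u_1v_1)+2\int_\eps^1H_t(\nabla u_t\cdot\nabla v_t)\,dt+2\int_\eps^1\Delta H_t(u_tv_t)\,dt\\
&=:T_1+T_2+T_3 .
\end{align*}
Clearly $\|T_1\|_p\le\|H_{1/2}f\|_\infty\|g\|_p$. By duality and the maximal theorem in $L^{p'}$,
$$\|T_2\|_p\lesssim\|\cG f\cdot\cG g\|_p\le\|\cG f\|_\infty\|\cG g\|_p\lesssim\|f\|_{B^{\infty,2}_0}\|g\|_p .$$
Lemma \ref{square}(i) turns these two bounds into bounds in $B^{p,2}_0$. Finally, let $a(t)=\sqrt t\,\|\nabla(u_tv_t)\|_p$. Since $\Delta=\nabla^*\nabla$,
$$\|H_{1/2}T_3\|_p\lesssim\int_0^1\sqrt t\,a(t)\frac{dt}t,\qquad
\|\tau\Delta H_\tau T_3\|_p\lesssim\int_0^1\frac{\tau\sqrt t}{(\tau+t)^{3/2}}\,a(t)\frac{dt}t .$$
Schur's test gives $\|T_3\|_{B^{p,2}_0}\lesssim\|a\|_{L^2((0,1),dt/t)}$. Now
$$a(t)\le\sqrt t\,\big(\|\nabla u_t\|_{p_1}\|g\|_{p_2}+\|f\|_{p_3}\|\nabla v_t\|_{p_4}\big),$$
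and Lemma \ref{square}(ii) finishes case (b).

\section{Counterexamples - Necessity in Theorem \ref{main}}\label{S5}

\subsection{Concentrated functions}

Fix an integer $L\ge1$ with $2L+\alpha>\sigma_p$. In this subsection all the centers lie in $B(e,2)$, where $\kappa\simeq1$.

\begin{lem}\label{bump}
For small $r>0$ there is $\eta_{x,r}\in C_c^\infty(B(x,r))$ such that $0\le\eta_{x,r}\le1$, $\eta_{x,r}=1$ on $B(x,r/4)$, and $|X_I\eta_{x,r}|\lesssim r^{-|I|}$. The function $a_{x,r}=(r^2\Delta)^L\eta_{x,r}$ satisfies $\|a_{x,r}\|_2^2\simeq r^d$, and $|a_{x,r}|\gtrsim1$ on some ball of radius comparable to $r$.
\end{lem}

\begin{proof}
For a small fixed $\eps$, the function $v=H_{\eps r^2}\mathbf 1_{B(x,r/2)}$ is at least $3/4$ on $B(x,r/4)$ and at most $1/4$ outside $B(x,3r/4)$. Take $\eta=\Theta\circ v$, where $\Theta:\R\to[0,1]$ is smooth, vanishes on $(-\infty,1/4]$ and equals $1$ on $[3/4,+\infty)$.

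By \eqref{heat}, $\|H_{Kr^2}\eta\|_2^2\lesssim K^{-d/2}r^d$. So $\|H_{Kr^2}\eta\|_2\le\frac12\|\eta\|_2$ for a large fixed $K$ and small $r$. The spectral theorem then gives
$$\|\eta\|_2\le2\|\eta-H_{Kr^2}\eta\|_2\le2K\|r^2\Delta\eta\|_2\le2K\|\eta\|_2^{1-1/L}\|a_{x,r}\|_2^{1/L}.$$
Thus $\|a_{x,r}\|_2^2\simeq r^d$ and $\|a_{x,r}\|_\infty\simeq1$. The last assertion follows from $|\nabla a_{x,r}|\lesssim1/r$.
\end{proof}

Let $r_1,\dots,r_J$ be distinct small powers of $2$, and consider disjoint balls $B(x_{l,\nu},r_l)$, $1\le\nu\le n_l$. For $s\ge p$,
\begin{equation}\label{upper}
\Big\|\sum_{l}c_l\sum_{\nu\le n_l}\pm a_{x_{l,\nu},r_l}\Big\|_{B^{s,q}_\alpha}\lesssim\Big\|\big(|c_l|\,r_l^{-\alpha}(n_lr_l^d)^{1/s}\big)_l\Big\|_{\ell^q}.
\end{equation}
This is Proposition \ref{syn} with $f_j^*=|c_l|\max_\nu w_{x_{l,\nu},j}$ for $2^{-j}=r_l$. If $\alpha>\sigma_s$, that proposition applies with $L=0$, so \eqref{upper} also holds with $\eta$ in place of $a$.

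\begin{lem}\label{lower}
Let $p\le1$. There is $K>1$ with the following property. Let $(x_\nu)$ be a finite $2R$-separated family, with $R\le1$, and let $\psi_\nu\ge0$ be integrable and supported in $B(x_\nu,r)$. If $Kr\le\sqrt t\le R/K$, then
$$\Big\|(t\Delta)^mH_t\sum_\nu\psi_\nu\Big\|_p\gtrsim t^{\sigma_p/2}\Big(\sum_\nu\|\psi_\nu\|_1^p\Big)^{1/p}.$$
\end{lem}

\begin{proof}
Let $Q=(t\Delta)^mH_t$. The function $\phi(t)=h_t(x_\nu,x_\nu)$ is the Laplace transform of a positive measure, and $\phi(t)\simeq t^{-d/2}$ on $(0,1]$. Hence $\phi(K_1t)\le\phi(t)/2$ for a fixed $K_1$ and all $t\le1/K_1$. By convexity, $-t\phi'(t)\gtrsim\phi(t)$. Jensen's inequality gives
$$Q(x_\nu,x_\nu)=(-t)^m\phi^{(m)}(t)\gtrsim t^{-d/2}.$$
The kernel of $Q$ is symmetric and its gradient is $O(t^{-(d+1)/2})$. So $Q(y,z)\gtrsim t^{-d/2}$ for $y,z\in B(x_\nu,c\sqrt t)$. With $B_\nu=B(x_\nu,R)$ and $K$ large, this and \eqref{heat} yield
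$$\int_{B_\nu}|Q\psi_\nu|^pd\mu\gtrsim t^{d(1-p)/2}\|\psi_\nu\|_1^p,\qquad
\int_{G\setminus B_\nu}|Q\psi_\nu|^pd\mu\lesssim e^{-cK^2}t^{d(1-p)/2}\|\psi_\nu\|_1^p,$$
with constants independent of $K$. As the $B_\nu$ are disjoint and $p\le1$,
$$\Big\|\sum_\nu Q\psi_\nu\Big\|_p^p\ge\sum_\nu\Big(\int_{B_\nu}|Q\psi_\nu|^pd\mu-\int_{G\setminus B_\nu}|Q\psi_\nu|^pd\mu\Big).$$
It remains to take $K$ large enough.
\end{proof}

\begin{prop}\label{nec1}
Assume (i) of Theorem \ref{main}, with $p\le1$ and $\alpha\le\sigma_p$. Then $\alpha=\sigma_p$ and $q=+\infty$. If $p<1$, then moreover $p_1=p_3$ or $p_1=p_4=+\infty$.
\end{prop}

\begin{proof}
\begin{enumerate}
\item \textbf{One bump.}
Take $f=g=a_{e,r}$, with $r$ a small power of $2$. Lemma \ref{lower}, \eqref{Leib} and \eqref{upper} give
$$r^d\Big(\int_{K^2r^2}^{K^{-2}}t^{(\sigma_p-\alpha)q/2}\frac{dt}t\Big)^{1/q}\lesssim r^{d/p-\alpha}=r^d\,r^{\sigma_p-\alpha}.$$
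Letting $r\to0$ forces $\alpha=\sigma_p$ and $q=+\infty$.

\item \textbf{Many scales.}
Let $p<1$ and suppose that
$$\delta:=\frac1{p_1}-\frac1{p_3}=\frac1{p_4}-\frac1{p_2}\ne0.$$
Fix $J$. Choose integers $n_l\simeq C_J2^{l(d-\alpha/\delta)}$, $1\le l\le J$, with $C_J$ so large that all of them can be taken positive. Fix distinct points $x_{l,\nu}\in B(e,1)$, $1\le\nu\le n_l$. Then put $r_l=2^{-j-l}$, with $j$ so large that Lemma \ref{lower} applies to these points with $r=r_1$, for some $t$.

Let $v_l=n_lr_l^d$. The choice of $n_l$ ensures that $r_l^{-\alpha}v_l^\delta\simeq\xi$, for a number $\xi>0$ independent of $l$. Define
$$f=\sum_lr_l^\alpha v_l^{-1/p_1}\sum_\nu a_{x_{l,\nu},r_l},\qquad g=\sum_lv_l^{-1/p_2}\sum_\nu a_{x_{l,\nu},r_l}.$$
By \eqref{upper} and the disjointness of the supports,
$$\|f\|_{B^{p_1,\infty}_\alpha}\lesssim1,\qquad\|g\|_{p_2}\lesssim J^{1/p_2},\qquad\|f\|_{p_3}\lesssim\xi^{-1}J^{1/p_3},\qquad\|g\|_{B^{p_4,\infty}_\alpha}\lesssim\xi .$$
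The product $fg$ is nonnegative, and its integral on $B(x_{l,\nu},r_l)$ is comparable to $r_l^{\alpha+d}v_l^{-1/p}=n_l^{-1/p}$. Lemma \ref{lower} gives $\|fg\|_{B^{p,\infty}_\alpha}\gtrsim J^{1/p}$. So $J^{1/p}\lesssim J^{1/p_2}+J^{1/p_3}$ for all $J$, which forces $p_1=+\infty$ or $p_4=+\infty$.

\item \textbf{Thin bumps.}
By symmetry, it remains to exclude the case $\delta\ne0$, $p_1=+\infty$, $p_4<+\infty$. There $p_2=p$ and $p<p_3<+\infty$. Thus $p_4>p$ and $\alpha>\sigma_{p_4}$.

Keep $f$ as above, and let $\eps$ be a small power of $2$. In the definition of $g$, replace each $a_{x,r}$ by $\pm\eps^{-d}\eta_{y,\eps r}$, where $y$ and the sign are chosen so that $\pm a_{x,r}\gtrsim1$ on $B(y,\eps r)$. The product $fg$ is still nonnegative, with comparable integrals on the balls, uniformly in $\eps$. Now $\|g\|_p\lesssim\eps^{\sigma_p}J^{1/p}$, and the version of \eqref{upper} for $\eta$ gives $\|g\|_{B^{p_4,\infty}_\alpha}\le C_\eps\xi$. Hence
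$$J^{1/p}\le C\eps^{\sigma_p}J^{1/p}+C_\eps J^{1/p_3}.$$
This is false when $\eps$ is small and $J$ is then taken large.\qedhere
\end{enumerate}
\end{proof}

\subsection{Oscillating functions}

Here $\alpha\le0$ and $m=1$. Fix a small ball $\Omega$ centered at $e$ and a real function $\varphi\in C^\infty(G)$ with $1\le|\nabla\varphi|\le2$ on $\Omega$. By the lower bound in \eqref{heat},
\begin{equation}\label{mass}
\big\||z|^2\big\|_{B^{p,q}_\alpha}\ge\big\|H_{1/2}|z|^2\big\|_{L^p(\Omega)}\gtrsim\|z\|_2^2\qquad\text{for }z\in C_c^\infty(\Omega).
\end{equation}

\begin{lem}\label{osc}
Let $s,q\in(0,+\infty]$, let $u,v\in C_c^\infty(\Omega)$ with $u\ne0$, and put $z_N=u\cos(N\varphi)$. As $N\to+\infty$:
\begin{enumerate}[(i)]
\item $\|H_{1/2}z_N\|_s\to0$, and $\|z_N\|_{B^{s,q}_\alpha}\to0$ if $\alpha<0$;
\item $\Lambda^{s,q}_0z_N\simeq\|u\|_s$ for $N$ large enough, with constants independent of $u$;
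\item $(\Lambda_0^{s,q}(v+z_N))^q=(\Lambda_0^{s,q}v)^q+(\Lambda_0^{s,q}z_N)^q+o(1)$, with a maximum if $q=+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof the constants in $O(\cdot)$ may depend on $u$, while those in $\lesssim$ do not. Direct differentiation gives
$$\Delta z_N=N^2|\nabla\varphi|^2z_N+O(N),\qquad z_N=N^{-2}\Delta(|\nabla\varphi|^{-2}z_N)+O(1/N),$$
with errors supported in $\Omega$. If $T$ is Gaussian at time $t\le1$ and $|z|\le|u|$, the Lipschitz continuity of $u$ gives
$$|Tz(y)|\lesssim|u(y)|+O(\sqrt t)\,e^{-c\rho(y,\Omega)^2},\qquad\text{so that}\qquad\|Tz\|_s\lesssim\|u\|_s+O(\sqrt t).$$
Therefore $\|H_{1/2}z_N\|_s=O(1/N)$, and
$$\|t\Delta H_tz_N\|_s\lesssim\begin{cases}tN^2\big(\|u\|_s+O(1/N)\big)&\text{if }t\le N^{-2},\\ (tN^2)^{-1}\|u\|_s+O(1/N)&\text{if }N^{-2}\le t\le1.\end{cases}$$
For large $N$ we obtain
\begin{equation}\label{env}
\|t\Delta H_tz_N\|_s\lesssim\|u\|_s\min\{tN^2,(tN^2)^{-1/4}\},\qquad0<t\le1 .
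\end{equation}
This proves (i) and the upper bound in (ii). For (iii), split the integral at $t=1/N$: the contributions of $v$ on $(0,1/N)$ and of $z_N$ on $(1/N,1)$ tend to $0$.

For the lower bound, let $\theta=\min\{s,1\}$. Since $\varphi$ has no critical point in $\Omega$, we have $\|u\|_s\lesssim\|z_N\|_s$ for large $N$. By Remark \ref{conv}, $\|z_N\|_s\lesssim\|z_N\|_{B^{s,\theta}_0}$. Hence $\|u\|_s\lesssim\Lambda^{s,\theta}_0z_N$ for large $N$. By \eqref{env}, this remains true if the integral is restricted to $K^{-1}\le tN^2\le K$, for a large $K$ independent of $u$. Using \eqref{env} once more, we see that $\|t\Delta H_tz_N\|_s\gtrsim\|u\|_s$ on a set of $dt/t$-measure $\gtrsim1$.
\end{proof}

\begin{lem}\label{fam}
Fix $q$ and a finite set of exponents $s$. For each $J\ge1$ there are $Y_J,Z_J\in C_c^\infty(\Omega)$, with $L^\infty$ and $L^2$ norms comparable to $1$, such that
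$$\|Y_J\|_{B^{s,q}_0}\simeq J^{1/q-1/2},\qquad\|Z_J\|_{B^{s,q}_0}\simeq J^{1/q-1/s}.$$
\end{lem}

\begin{proof}
Choose nonzero $u_l\in C_c^\infty(\Omega)$ and numbers $N_l$ in the order $u_1,N_1,u_2,N_2,\dots$, each $N_l$ being sufficiently large. By Lemma \ref{osc} and the Riemann--Lebesgue lemma, $z=\sum_{l\le J}u_l\cos(N_l\varphi)$ satisfies
$$\|z\|_{B^{s,q}_0}\simeq\Big(\sum_l\|u_l\|_s^q\Big)^{1/q},\qquad\|z\|_2^2\simeq\sum_l\|u_l\|_2^2,$$
with constants independent of $J$. For $Z_J$, take $u_l=\eta_{x_l,r}$ with disjoint supports in $\Omega$ and $r\simeq J^{-1/d}$. For $Y_J$, fix a nonzero $\chi\in C_c^\infty(\Omega)$ and take
$$u_l=\frac{\mathrm i\chi}{\sqrt J}\prod_{l'<l}\Big(1+\frac{\mathrm i\cos(N_{l'}\varphi)}{\sqrt J}\Big),\qquad\text{so that}\qquad Y_J=\chi\prod_{l\le J}\Big(1+\frac{\mathrm i\cos(N_l\varphi)}{\sqrt J}\Big)-\chi .$$
All these products have modulus between $1$ and $\exp(1/2)$.
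\end{proof}

\begin{lem}\label{qlarge}
Assume that, for $f,g\in C_c^\infty(\Omega)$, $\|fg\|_{B^{p,q}_0}$ stays bounded when $f$ and $g$ stay bounded in $L^\infty$ and in finitely many given spaces $B^{s,q}_0$. Then $q\ge\max\{p,2\}$.
\end{lem}

\begin{proof}
Let $u\in C_c^\infty(\Omega)$ with $\|u\|_\infty=1$. Choose $v\in C_c^\infty(\Omega)$ with $0\le v\le1$ and $uv=u$. Take $f=u\cos(N\varphi)$ and $g=2v\cos(N\varphi)$. Then $fg\to u$ in $\cS'$ as $N\to+\infty$. Lemma \ref{osc} and the Fatou property give $\|u\|_{B^{p,q}_0}\lesssim1$. Apply this to multiples of $Y_J$ and $Z_J$, and let $J\to+\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume (i) and $\alpha\le\sigma_p$. If $\alpha>0$, then $p<1$, and Proposition \ref{nec1} gives (c) or (d). Let $\alpha\le0$. By \eqref{mass} and \eqref{Leib} with $f=z$ and $g=\bar z$,
\begin{equation}\label{test}
\|z\|_2^2\lesssim\|z\|_\infty\big(\|z\|_{B^{p_1,q}_\alpha}+\|z\|_{B^{p_4,q}_\alpha}\big)\qquad\text{for }z\in C_c^\infty(\Omega).
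\end{equation}
Lemma \ref{osc}(i) rules out $\alpha<0$. So $\alpha=0$, and $q\ge\max\{p,2\}$ by Lemma \ref{qlarge}. Taking $z=Y_J$ in \eqref{test} gives $q\le2$, and taking $z=Z_J$ gives $q\le\max\{p_1,p_4\}$. Thus $q=2$ and $p\le2\le\max\{p_1,p_4\}$. Since $q<+\infty$, Proposition \ref{nec1} excludes $p\le1$. This is (b).
\end{proof}

\section{Algebra under pointwise product - Theorem \ref{algebra}}\label{S6}

\subsection{Sufficiency}

Case (1) is Theorem \ref{main} with $p_2=p_3=+\infty$. In case (2), $B^{2,2}_0=L^2$ by Lemma \ref{square}(i) and \eqref{dual}.

In case (3) we check that $L^\infty\subset B^{p,q}_\alpha$. For $\alpha<0$ this follows from $\|t\Delta H_tf\|_\infty\lesssim\|f\|_\infty$. For $\alpha=0$, the inclusion $L^q\subset B^{q,q}_0$ holds for $q=2$ and $q=+\infty$, hence for $2\le q\le+\infty$ by the Riesz--Thorin theorem. This settles $p=+\infty$. If $G$ is compact, it gives $L^\infty\subset L^q\subset B^{q,q}_0\subset B^{p,q}_0$.

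\subsection{Necessity}

Suppose that $B^{p,q}_\alpha\cap L^\infty$ is an algebra and that $\alpha\le\sigma_p$. By the Fatou property this space is complete. The closed graph and Banach--Steinhaus theorems, which are valid in quasi-Banach spaces, give
\begin{equation}\label{alg}
\|fg\|_{B^{p,q}_\alpha}\lesssim\big(\|f\|_{B^{p,q}_\alpha}+\|f\|_\infty\big)\big(\|g\|_{B^{p,q}_\alpha}+\|g\|_\infty\big).
\end{equation}

\begin{enumerate}
\item \textbf{The range $0<\alpha\le\sigma_p$ is impossible.}
Here $p<1$ and $\alpha p<d$. For $1\le l\le J$, let $r_l=2^{-j-l}$ and $n_l\simeq r_l^{\alpha p-d}$. Since $\sum_l n_l\lesssim r_J^{\alpha p-d}$, we can place the points $x_{l,\nu}$, $\nu\le n_l$, in $B(e,1)$ so that they are $2R$-separated, with $R\simeq r_J^{1-\alpha p/d}$. For fixed $J$, we have $R/r_1\to+\infty$ as $j\to+\infty$.

Let $f=\sum_{l,\nu}a_{x_{l,\nu},r_l}$, with $j$ large. Then $\|f\|_\infty\lesssim1$, and $\|f\|_{B^{p,q}_\alpha}\lesssim J^{1/q}$ by \eqref{upper}. For $Kr_1\le\sqrt t\le R/K$, Lemma \ref{lower} gives
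$$t^{-\alpha/2}\|(t\Delta)^mH_t(f^2)\|_p\gtrsim\Big(\sum_l(\sqrt t/r_l)^{(\sigma_p-\alpha)p}\Big)^{1/p}\ge J^{1/p}.$$
So \eqref{alg} implies
$$J^{1/p}\Big(\log\frac R{K^2r_1}\Big)^{1/q}\lesssim J^{2/q}.$$
If $q<+\infty$, this fails for $J=1$ and $j\to+\infty$. If $q=+\infty$, it fails for large $J$.

\item \textbf{The range $\alpha\le0$.}
If $\alpha=0$, then $q\ge\max\{p,2\}$ by \eqref{alg} and Lemma \ref{qlarge}. Hence (3) holds whenever $G$ is compact or $p=+\infty$.

Assume that $G$ is noncompact, that $p<+\infty$, and that (2) fails. Then either $\alpha<0$, or $\alpha=0$ and $q>\min\{p,2\}$. Lemma \ref{osc}(i) or Lemma \ref{fam} provides $z_n\in C_c^\infty(\Omega)$ with
$$\|z_n\|_\infty\lesssim1,\qquad\|z_n\|_2\gtrsim1,\qquad\|z_n\|_{B^{p,q}_\alpha}\to0 .$$
The set $\{\kappa\ge1\}$ is unbounded, because it contains $x$ or $x^{-1}$ for every $x$. So, for any $J$, it contains points $x_1,\dots,x_J$ such that the sets $x_l\Omega$ are disjoint. Put $f=\sum_{l\le J}z_n(x_l^{-1}\,\cdot\,)$. Then $\|f\|_\infty\lesssim1$, and by left-invariance $\|f\|_{B^{p,q}_\alpha}\le1$ once $n$ is large. On the other hand, \eqref{mass} applied on each $x_l\Omega$ gives $\|H_{1/2}|f|^2\|_p\gtrsim J^{1/p}$. This contradicts \eqref{alg} for large $J$, and completes the proof of Theorem \ref{algebra}.
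\end{enumerate}

\end{document}
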